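\documentclass[11pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\sE}{\mathsf E}
\newcommand{\sI}{\mathsf I}
\newcommand{\sK}{\mathsf K}
\newcommand{\sS}{\mathsf S}

\title{Termination of random closed $\lambda$-terms:\\
       limit law, uncomputable densities and logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_n$ be a uniform closed $\lambda$-term of size $n$, where abstractions and applications have size $1$ and the de Bruijn index $i$ has size $v(i)$, for an arbitrary nondecreasing sequence $v$ of positive integers. We prove that the probability that $T_n$ has a normal form always converges, and that its limit $p$ has a threshold at logarithmic cost:
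\[
p=1\quad\text{if }\ \liminf_{i\to\infty}\frac{v(i)}{\log i}=0,\qquad\qquad 0<p<1\quad\text{otherwise.}
\]
In the second case the $\beta$-equivalence class of $T_n$ converges in total variation, so that \emph{every} property invariant under $\beta$-conversion has an asymptotic density. In the first case some such property has none. When indices are written in unary or in binary, $p$ is Turing-equivalent to the halting problem, hence transcendental. Yet it is not a Chaitin $\Omega$ number: for some $c>0$ and all large $n$, its first $n$ digits have Kolmogorov complexity between $cn$ and $(1-c)n$. The limit law and these properties of $p$ also hold for Tromp's binary $\lambda$-calculus and for $\sS\sK$-combinators. The proofs rely on grafting arguments and need no asymptotic formula for the number of terms.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Random $\lambda$-terms.}
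One can ask two things about a functional program written at random: what it looks like, and what it computes. The first question has been answered in detail for several families of $\lambda$-terms. For closed linear terms, Bodini~\cite{B26} recently obtained the depth profile from a \emph{grafting identity}, which builds a term by inserting an application above a node of a smaller one. For closed terms whose de Bruijn indices are written in unary, the counting sequence and many parameters have been analysed~\cite{BGG18,BBD19}.

The second question begins with termination. Linear terms always terminate, since each reduction step shrinks them. For unrestricted terms, David, Grygiel, Kozik, Raffalli, Theyssier and Zaionc~\cite{DGKRTZ} proved that almost all closed terms are strongly normalising when variables have size $0$, whereas almost no $\sS\sK$-combinator is. With unary indices, almost no term is strongly normalising either~\cite{BGLZ17}. The behaviour of a random program thus depends on the price of a variable.

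\paragraph{The question.}
These negative results say that a large term contains a looping subterm somewhere, and this subterm may never be evaluated. A program returns a result when it is \emph{normalising}, that is, when it has a normal form. The probability of this event is much less understood. The best results known to us concern combinators: Bendkowski, Grygiel and Zaionc~\cite{BGZ17} showed that those which normalise in exactly $k\ge1$ leftmost steps have a positive density, deduced a lower bound of $34\%$ for the proportion of normalising combinators, and conjectured from experiments a density close to $85\%$. To our knowledge, the existence of the density had not been established, for combinators or for any size of $\lambda$-terms in which the cost of an index is unbounded. We also know of no result for costs between constant and linear, such as that of an index written in binary.

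\paragraph{Main results.}
Give size $1$ to abstractions and applications and size $v(i)\ge1$ to the index $i$, with $v$ nondecreasing. We say that $v$ is \emph{above the threshold} if $\liminf v(i)/\log i>0$, and \emph{below} it otherwise. A property of closed terms is \emph{semantic} if it is invariant under $\beta$-conversion.
\begin{enumerate}
\item \emph{Limit law} (Theorem~\ref{thm:law}). Above the threshold, the $\beta$-class of $T_n$ converges in total variation to a law which charges every class. Every nontrivial semantic property, normalisation in particular, therefore has a density in $]0,1[$. The running time also converges in law.
\item \emph{Uncomputable densities} (Theorems~\ref{thm:arith} and~\ref{thm:SK}). Under an effectivity assumption satisfied by unary and binary indices, the density of every nontrivial recursively enumerable semantic property is uncomputable, but not Martin-L\"of random. The density of normalising terms is Turing-equivalent to the halting problem. Items 1 and 2 also hold for Tromp's size~\cite{Tr07} and for $\sS\sK$-combinators. Thus the density considered in~\cite{BGZ17} exists, and it is the sum of the $k$-step densities, but no algorithm computes its digits.
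\item \emph{Below the threshold} (Theorem~\ref{thm:below}). Almost all closed terms are normalising, every $\beta$-class has density $0$, and some semantic property has no density. If $v$ is unbounded, almost no term is strongly normalising (Proposition~\ref{prop:SN}).
\end{enumerate}
Together, items 1 and 3 show that the probability of termination converges for every $v$, and that its limit is $1$ exactly below the threshold.

\paragraph{Methods.}
For an arbitrary $v$ no singular expansion is available. We replace it by grafting as in~\cite{B26}, with a whole term in place of a fresh variable. Grafting a fixed closed term gives a ratio limit theorem, in the spirit of Kesten's pattern argument for self-avoiding walks~\cite{Ke63}. Grafting large terms shows that a single long branch leaves the root. This branch soon enters an argument which is thrown away, and the limit law follows. The last mechanism is known for Boolean formulas~\cite{LS97,CFGG04} and for expressions with an absorbing pattern~\cite{KNR19}. The complexity bounds adapt arguments of Chaitin~\cite{Ch75} and Tadaki~\cite{Ta02}. Below the threshold, we show that non-normalising terms can be compressed: two indices can be stored in a single grafted subterm, one as its content and the other as its position.

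\paragraph{Organisation.}
The model, the threshold and the grafting identity are in Section~\ref{sec:model}. Sections~\ref{sec:law}, \ref{sec:arith} and~\ref{sec:below} prove the three items in turn, and Section~\ref{sec:conclusion} lists some open questions.

\section{The model and a grafting identity}
\label{sec:model}

\begin{definition}
A \emph{term} is an index $i\ge0$, an abstraction $\lambda T$ or an application $(S\,T)$. The \emph{level} of a node is the number of abstractions strictly above it. A term is \emph{$m$-closed} if every index $i$ at level $l$ satisfies $i<l+m$, and \emph{closed} if it is $0$-closed; every term is $\infty$-closed. A \emph{size} is given by positive integers $a,b$ and a nondecreasing sequence $v$ of positive integers with $\gcd(a,b+v(0),b+v(1),\dots)=1$. In $|T|$, an abstraction counts for $a$, an application for $b$, and the index $i$ for $v(i)$.
\end{definition}

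The introduction took $a=b=1$. The size of~\cite{BGLZ17} is then $v(i)=i+1$, and Tromp's size is $a=b=2$, $v(i)=i+2$. We use the standard facts that having a normal form is a semantic property, and that leftmost reduction reaches the normal form whenever it exists~\cite{Ba84}.

It is convenient to use the \emph{weight} $w(T)=|T|+b$, for which
\[
w(i)=b+v(i),\qquad w(\lambda T)=a+w(T),\qquad w(S\,T)=w(S)+w(T).
\]
Shifting $n$ by $b$ changes none of our statements. From now on, $c_n$ is the number of closed terms of weight $n$, and $T_n$ is uniform among them. We write $\nu(T)\le w(T)$ for the number of nodes, and set
\[
\sI=\lambda0,\qquad \sE=\lambda\lambda0,\qquad\text{so that}\quad \sE\,M\to_\beta\sI\quad\text{for every }M.
\]
Let $y_m(z)$ be the sum of $z^{w(T)}$ over $m$-closed terms, and $q_m(z)=\sum_{i<m}z^{b+v(i)}$. Then
\begin{equation}\label{eq:system}
y_m=q_m+y_m^2+z^ay_{m+1}.
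\end{equation}
Writing $\preceq$ for the coefficientwise order, we have for finite $m$
\begin{equation}\label{eq:order}
q_m\preceq y_m\preceq y_{m+1},\qquad y_m^2\preceq y_m,\qquad z^{aj}y_{m+j}\preceq y_m .
\end{equation}

\begin{proposition}
\label{prop:growth}
We have $c_nc_k\le c_{n+k}$, there is $k_0$ such that $c_n>0$ for $n\ge k_0$, and $c_n^{1/n}\to1/\rho$ for some $\rho\in[0,1[$. The least number of nodes of a closed term of weight $n$ tends to infinity, and $\PP(\nu(T_n)\ge n^{2/3})\to1$.
\end{proposition}

\begin{proof}
Application gives the inequality. By the gcd condition, the terms $\lambda^m(i_1\cdots i_r)$ with $i_j<m$ realise all large weights. By Fekete's lemma, $c_n^{1/n}$ tends to its supremum, which exceeds $1$. There are at most $(3\nu)^\nu$ closed terms with $\nu$ nodes. This gives the last two claims, since only $e^{o(n)}$ closed terms have fewer than $n^{2/3}$ nodes.
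\end{proof}

\begin{proposition}
\label{prop:threshold}
We have $\rho>0$ if and only if $\liminf v(i)/\log i>0$. In this case, with $\varepsilon=\rho^a$ and $Y_m=y_m(\rho)$,
\[
0<Y_0\le Y_1\le\dots\le Y_\infty\le\tfrac12(1-\varepsilon).
\]
\end{proposition}

\begin{proof}
Let $z>0$. By induction on the height of terms, $y_\infty(z)$ is at most any nonnegative root of
\begin{equation}\label{eq:quad}
y=q_\infty(z)+y^2+z^ay,
\end{equation}
and it is itself a root if it is finite. If $\liminf v(i)/\log i>0$, then $q_\infty(z)\to0$ as $z\to0$, so such a root exists for small $z$ and $\rho>0$.

Conversely let $0<z<\rho$. By~\eqref{eq:order}, $y_m(z)$ is finite and $y_m(z)^2\le y_m(z)$. Monotone convergence in $m$ and $z$ gives $Y_\infty\le1$. Hence $(i+1)\rho^{b+v(i)}\le q_\infty(\rho)\le1$, which bounds $v(i)/\log i$ from below. At $z=\rho$ the two roots of~\eqref{eq:quad} are positive with sum $1-\varepsilon$, and $Y_\infty$ is the smaller one.
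\end{proof}

\emph{Grafting} $P$ above a node means replacing the subterm $M$ at that node by $(P\,M)$, without modifying any index. A \emph{$P$-node} is an application whose left subterm is $P$, and $X_P(T)$ is the number of $P$-nodes of $T$.

\begin{proposition}
\label{prop:graft}
Let $P$ be closed of weight $s$. Grafting is a bijection from the pairs (closed term $T$ of weight $n$, multiset of $j$ nodes of $T$) to the pairs (closed term $T'$ of weight $n+js$, set of $j$ $P$-nodes of $T'$). Moreover $\nu(T')=\nu(T)+j(\nu(P)+1)$ and $X_P(T')\le X_P(T)+j$.
\end{proposition}

\begin{proof}
A copy of $P$ contains no $P$-node. The inverse map can therefore replace each marked $(P\,M)$ by $M$, and record how many marked nodes were stacked above each remaining node. For the same reason, an unmarked $P$-node of $T'$ is a node of $T$ whose left subterm received no graft.
\end{proof}

\section{Limit law}
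\label{sec:law}

In this section $\rho>0$. Let $\tau(T)\in\mathbb N\cup\{\infty\}$ be the length of the leftmost reduction of $T$.

\begin{theorem}
\label{thm:law}
There is a probability measure $\mu$ on the $\beta$-classes of closed terms, giving positive mass to every class, such that
\[
\sup_{\cP\ \mathrm{semantic}}\bigl|\PP(T_n\in\cP)-\mu(\cP)\bigr|\longrightarrow0 .
\]
In particular $\PP(T_n\text{ is normalising})\to p\in\,]0,1[$. Moreover $\tau(T_n)$ converges in total variation, so that $p=\sum_{k<\infty}p_k$ with $p_k=\lim_n\PP(\tau(T_n)=k)$.
\end{theorem}

\paragraph{Notation.}
A \emph{prefix} is a closed term in which some disjoint subterms have been replaced by holes $\square$ of weight $0$. If the holes of $\pi$ have levels $m_1,\dots,m_r$, the closed terms which extend $\pi$ have generating series $z^{w(\pi)}y_{m_1}\cdots y_{m_r}$. We set
\[
u_n=c_n\rho^n,\qquad d_m=1-2Y_m\in[\varepsilon,1],\qquad h_m=\prod_{i<m}\frac{d_i}\varepsilon\ge1 .
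\]

\begin{lemma}
\label{lem:meso}
For every $\eta>0$ there is $C$ such that $u_{n'}\le Cn^2e^{2\eta|n'-n|}u_n$ for all large $n$ and all $n'\le2n$.
\end{lemma}

\begin{proof}
We may assume $\rho e^\eta\le1$. Since $u_{n-k}u_k\le u_n$ and $u_k^{1/k}\to1$,
\begin{equation}\label{eq:back}
u_{n-k}\le Ce^{\eta k}u_n\qquad(k\ge k_0).
\end{equation}
This settles $n'\le n-k_0$. Otherwise let $J=n'-n+k_0+w(\sI)$, so that $0<J\le n'$. In a closed term of weight $n'$, choose a minimal subterm $M$ of weight at least $J$. Either $w(M)\le2J+a$, or $M$ is an index, necessarily smaller than $2n$. Replacing $M$ by $\sI$ leaves a closed term of weight $n-k$, where $k=w(M)-J+k_0\ge k_0$. This term, one of its at most $n$ nodes and $M$ determine the original term. By~\eqref{eq:back},
\[
u_{n'}\le Cn\,u_n\sum_M(\rho e^\eta)^{w(M)}\le Cn\,u_n\bigl(Y_\infty e^{\eta(2J+a)}+2n\bigr).\qedhere
\]
\end{proof}

\begin{lemma}
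\label{lem:freq}
If $P$ is closed of weight $s$, then $X_P(T_n)/\nu(T_n)\to\rho^s$ in probability.
\end{lemma}

\begin{proof}
Let $0<2\delta<\rho^s$ and $j=\lfloor\sqrt n\rfloor$. Among the closed terms of weight $n$ with $\nu\ge n^{2/3}$ nodes, let $A_+$ be the set where $X_P\ge(\rho^s+2\delta)\nu$, and $A_-$ the set where $X_P\le(\rho^s-2\delta)\nu$. For large $n$ we have $j\le\delta\nu$. We count in two ways by Proposition~\ref{prop:graft}, for each value of $\nu$ separately; different values of $\nu$ have disjoint images.

From a term of $A_+$, one can remove $j$ grafts in at least $((\rho^s+\delta)\nu)^j/j!$ ways, and each result arises at most $\nu^j/j!$ times. To a term of $A_-$, one can add $j$ grafts in at least $\nu^j/j!$ ways, and each result arises at most $((\rho^s-\delta)\nu)^j/j!$ times. Hence
\[
|A_+|\le(\rho^s+\delta)^{-j}c_{n-js},\qquad |A_-|\le(\rho^s-\delta)^jc_{n+js}.
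\]
By Lemma~\ref{lem:meso}, $c_{n\pm js}\le Cn^2e^{2\eta js}\rho^{\mp js}c_n$. For $\eta$ small enough, both bounds are $o(c_n)$. Proposition~\ref{prop:growth} takes care of the terms with fewer nodes.
\end{proof}

\begin{lemma}
\label{lem:ratio}
We have $c_{n-1}/c_n\to\rho$, and $\PP(T_n\text{ extends }\pi)-\PP(T_{n-1}\text{ extends }\pi)\to0$ for every prefix $\pi$.
\end{lemma}

\begin{proof}
Let $P$ be closed of weight $s$, and let $T'$ be obtained by grafting $P$ above a uniform node of $T_{n-s}$. By Proposition~\ref{prop:graft}, for $T$ closed of weight $n$,
\[
\PP(T'=T)=\frac1{c_{n-s}}\cdot\frac{X_P(T)}{\nu(T)-\nu(P)-1}.
\]
The last fraction is bounded, and for $T=T_n$ it tends to $\rho^s$ in probability. Summing over $T$ gives $c_{n-s}/c_n\to\rho^s$. The density of $T'$ with respect to $T_n$ then tends to $1$ in probability, so their total variation distance tends to $0$. The graft falls within a given distance of the root with probability $o(1)$. Hence $\PP(T_n\text{ extends }\pi)-\PP(T_{n-s}\text{ extends }\pi)\to0$. Comparing $s=k_0$ and $s=k_0+1$ gives both claims.
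\end{proof}

The next statement says that when a large term extends a fixed prefix, exactly one hole receives a large subterm. For unary indices it can also be read from the singular expansions of~\cite{BBD19}.

\begin{proposition}
\label{prop:branch}
For every polynomial $\Phi$,
\[
\frac1{c_n}[z^n]\,\Phi(z,y_0,\dots,y_M)\longrightarrow\sum_{m=0}^Mh_m\,\frac{\partial\Phi}{\partial y_m}(\rho,Y_0,\dots,Y_M).
\]
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the real algebra of power series generated by $z$ and the $y_m$, $m<\infty$, and let $\Lambda_n(F)=[z^n]F/c_n$. For $r\ge1$ and $\pi=(\lambda^{m_1}\square)\cdots(\lambda^{m_r}\square)$,
\[
\Lambda_n(z^ky_{m_1}\cdots y_{m_r})=\frac{c_{n'}}{c_n}\,\PP(T_{n'}\text{ extends }\pi),\qquad n'=n-k+w(\pi).
\]
By Lemma~\ref{lem:ratio}, $\Lambda_n(F)$ is bounded and $\Lambda_n((z-\rho)F)\to0$ for all $F\in\mathcal A$. By diagonal extraction, it suffices to identify an arbitrary subsequential limit $\Lambda$. It is linear, nonnegative on series with nonnegative coefficients, and zero on $(z-\rho)\mathcal A$. Also $\Lambda(1)=0$ and $\Lambda(y_0)=1$.

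Put $t_m=y_m-Y_m$, and let $y_{m,k}$ be the series of $m$-closed terms with more than $k$ nodes. Then $y_m-y_{m,k}$ is a polynomial in $z$ whose value at $\rho$ tends to $Y_m$ as $k\to\infty$. Hence $\Lambda(t_{m_1}\cdots t_{m_r})=\lim_k\Lambda(y_{m_1,k}\cdots y_{m_r,k})$, and consequently
\begin{equation}\label{eq:dom}
0\le\Lambda(t_{m_1}\cdots t_{m_r})\le\Lambda(t_m^r),\qquad m=\max_im_i .
\end{equation}

\emph{Three or more large subterms.} Let $r\ge3$. The coefficient $[z^n]y_{m,k}^r$ counts tuples $(S_1,\dots,S_r)$, and in a proportion at least $1/r$ of them $S_1$ has the most nodes. For such a tuple, graft the application $S_2\cdots S_r$ above a uniform node of $S_1$. No level decreases, so the result is an $m$-closed term of weight $n$, with $\nu\le2r\nu(S_1)$ nodes. The root of $S_2\cdots S_r$ is a \emph{fork}, meaning an application whose two subterms have more than $k$ nodes. The result and this fork determine the tuple and the chosen node, which had probability at most $2r/\nu$.

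A term with $\nu$ nodes has at most $\nu/k$ forks. Indeed, they are the branching points of the tree formed by the subterms with more than $k$ nodes, and the leaves of this tree are disjoint subterms. Therefore
\[
[z^n]\,y_{m,k}^r\le\frac{2r^2}k\,[z^n]\,y_m .
\]
Letting $k\to\infty$, we see that~\eqref{eq:dom} vanishes for $r\ge3$.

\emph{Two large subterms.} Modulo $z-\rho$, equation~\eqref{eq:system} reads $d_mt_m\equiv t_m^2+\varepsilon t_{m+1}$. Apply $\Lambda$ to this relation and to its square. With $H_m=\Lambda(t_m)\ge0$ and $f_m=\Lambda(t_m^2)\ge0$,
\[
d_mH_m=f_m+\varepsilon H_{m+1},\qquad d_m^2f_m=\varepsilon^2f_{m+1}.
\]
Thus $f_m=h_m^2f_0$, and
\[
\frac{H_m}{h_m}-\frac{H_{m+1}}{h_{m+1}}=\frac{f_0h_m}{d_m}\ge f_0\qquad(m\ge0).
\]
A nonnegative sequence cannot decrease by a fixed positive amount at every step, so $f_0=0$. Hence~\eqref{eq:dom} vanishes for $r=2$ as well, and $H_m=h_mH_0=h_m$. Taylor's formula for $\Phi$ at $(\rho,Y_0,\dots,Y_M)$ concludes.
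\end{proof}

\paragraph{Cores.}
The \emph{core} $\kappa(T)$ is obtained by replacing the argument of every outermost $\sE$-node of $T$ by a hole. In a core, a left subterm which contains a hole contains $\sE$ strictly, so filling the holes creates no $\sE$-node outside them. Hence a term has core $\pi$ if and only if it extends the core $\pi$.

An \emph{$m$-core} is the core of an $m$-closed term, $m\le\infty$. If an $m$-core $S$ has holes at levels $l_1,\dots,l_r$, we set
\[
W_m(S)=\rho^{w(S)}\prod_iY_{m+l_i}.
\]
This is the sum of $\rho^{w(T)}$ over the $m$-closed terms with core $S$. Thus $\sum_SW_m(S)=Y_m$, and $W_m(\sE)=\theta:=\rho^{w(\sE)}$.

\paragraph{Proof of Theorem~\ref{thm:law}.}
By Proposition~\ref{prop:branch}, for a $0$-core $\pi$ with holes at levels $m_1,\dots,m_r$,
\begin{equation}\label{eq:mu}
\PP(\kappa(T_n)=\pi)\longrightarrow\mu(\pi):=\sum_{i=1}^r\rho^{w(\pi)}\,h_{m_i}\prod_{j\ne i}Y_{m_j}.
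\end{equation}
We check that no mass is lost. A summand of~\eqref{eq:mu} corresponds to a core with a marked hole. Such a core is described by the path from its root to the $\sE$-node above the mark. At level $m$, a step of this path is one of the following:
\begin{itemize}
\item an abstraction, to which we give the factor $\varepsilon h_{m+1}/h_m=d_m$;
\item an application with an $m$-core $S$ on the right, with factor $W_m(S)$;
\item an application with an $m$-core $S\ne\sE$ on the left, with factor $W_m(S)$.
\end{itemize}
Every sequence of steps occurs once, and the summand is $\theta$ times the product of the factors. At any level the factors add up to $d_m+2Y_m-\theta=1-\theta$. Hence $\sum_\pi\mu(\pi)=\sum_{k\ge0}\theta(1-\theta)^k=1$. By Scheff\'e's lemma, $\kappa(T_n)$ converges to $\mu$ in total variation.

A term reduces to its core with each $(\sE\,\square)$ replaced by $\sI$, so its $\beta$-class is a function of its core. This proves the convergence, with $\mu$ also denoting the image measure. A closed term $M$ is convertible to $\sE\,\sI\,M$, whose core $\pi_M=(\sE\,\square)\,\kappa(M)$ satisfies
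\begin{equation}\label{eq:lower}
\mu(\pi_M)\ge\theta\,W_0(\kappa(M))\ge\theta\rho^{w(M)} .
\end{equation}
So every class has positive mass.

Finally, $\tau$ is also a function of the core. Regard each outermost subterm $(\sE\,M)$ as a constant which reduces to $\sI$. A step performed outside these subterms may copy or erase them, or modify $M$, but it preserves their form. The leftmost redex never lies in $M$, because $(\sE\,M)$ is itself a redex. The leftmost reductions of the term and of its version with constants therefore proceed step for step. \hfill$\square$

\begin{remark}
For Turing machines with a one-way tape, halting is decidable on a set of density $1$~\cite{HM06}. This is false here. The terms $\sE\,N\,M$, with $M$ fixed, have positive density by Lemma~\ref{lem:ratio}. An algorithm which never errs and answers on a set of density $1$, run in parallel on all of them, would decide whether $M$ is normalising.
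\end{remark}

\section{Uncomputable densities}
\label{sec:arith}

Call a size \emph{effective} if $\rho>0$, $v$ is computable, and $q_\infty$ diverges at its radius of convergence. This holds whenever $q_\infty$ is a rational function, and so for unary indices, for binary indices and for Tromp's size. For $x\in\,]0,1[$, let $\cK_n(x)$ be the prefix-free Kolmogorov complexity of the first $n$ digits of the non-terminating binary expansion of $x$. Recall that $x$ is Martin-L\"of random if and only if $\cK_n(x)\ge n-O(1)$, and that Chaitin's $\Omega$ numbers are random~\cite{Ch75,DH10}.

\begin{theorem}
\label{thm:arith}
Let the size be effective, and let $\cP$ be a recursively enumerable semantic property which holds for some closed terms but not for all. There is $c>0$ such that, for large $n$,
\[
cn\le\cK_n(\mu(\cP))\le(1-c)n .
\]
In particular $\mu(\cP)$ is uncomputable, hence transcendental, and it is not Martin-L\"of random. The density $p$ of normalising terms is Turing-equivalent to the halting problem.
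\end{theorem}

The theorem applies, for instance, to the limiting probability that a random term computes the identity.

\begin{lemma}
\label{lem:comp}
For an effective size, $q_\infty$ converges beyond $\rho$, and $\mu(\pi)$ can be computed to any precision from $\pi$.
\end{lemma}

\begin{proof}
Since $q_\infty(\rho)\le1$, the radius $R\le1$ of $q_\infty$ exceeds $\rho$. Fix a rational $r\in\,]\rho,R[$. The coefficients of $q_\infty$ are computable and its tail is geometrically bounded on $[0,r]$, so $q_\infty$ is a computable function there. The discriminant $(1-z^a)^2-4q_\infty(z)$ of~\eqref{eq:quad} is strictly decreasing on $[0,r]$ and nonnegative at $\rho$. It vanishes at $\rho$, since otherwise $y_\infty$, hence $y_0$, would converge beyond $\rho$. Thus $\rho$ and $Y_\infty=\frac12(1-\varepsilon)$ are computable.

Both $Y_m$ and $Y_\infty-Y_m$ are sums of $\rho^{w(T)}$ over decidable sets of terms, so both can be approximated from below. Hence $Y_m$ is computable, uniformly in $m$, and so is~\eqref{eq:mu}.
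\end{proof}

\begin{lemma}
\label{lem:sigma}
For an effective size, $\sum_\pi\mu(\pi)^\sigma<\infty$ for some rational $\sigma\in\,]0,1[$.
\end{lemma}

\begin{proof}
Let $\Gamma_m(\sigma)=\sum_SW_m(S)^\sigma$, the sum being over $m$-cores, so that $\Gamma_m\le\Gamma_\infty$. An $\infty$-core is an index, or $(\sE\,\square)$, or $\lambda S$, or $(S\,S')$ with $S\ne\sE$. Let $g_k$ be the contribution to $\Gamma_\infty(\sigma)$ of the cores of height at most $k$. For $k\ge2$ we have $g_k\ge\theta^\sigma$ and $g_{k+1}=\Psi_\sigma(g_k)$, where
\[
\Psi_\sigma(g)=q_\infty(\rho^\sigma)+(\theta Y_\infty)^\sigma+\varepsilon^\sigma g+(g-\theta^\sigma)g
\]
is increasing for $g\ge\theta^\sigma$. Now $\Psi_1(Y_\infty)=Y_\infty$ and $\Psi_1'(Y_\infty)=1-\theta$, so $\Psi_1(g^*)<g^*$ for some $g^*>Y_\infty$. By Lemma~\ref{lem:comp}, $\Psi_\sigma(g^*)$ and $g_2$ are continuous at $\sigma=1$. Both therefore remain below $g^*$ at some $\sigma_0<1$, and $\Gamma_\infty(\sigma_0)\le g^*$ by induction.

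For $\sigma=t\sigma_0+1-t$ with $0<t<1$, H\"older's inequality gives $\Gamma_m(\sigma)\le Y_m(g^*/Y_0)^t$. Also $d_m^\sigma\le d_m\varepsilon^{\sigma-1}$. For $\sigma$ close enough to $1$, it follows that
\[
d_m^\sigma+2\Gamma_m(\sigma)-\theta^\sigma\le1-\theta/2\qquad\text{for all }m .
\]
The left side is the sum of the $\sigma$-th powers of the factors of one step in the proof of Theorem~\ref{thm:law}. Since $x\mapsto x^\sigma$ is subadditive, $\sum_\pi\mu(\pi)^\sigma\le\theta^\sigma\sum_k(1-\theta/2)^k$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:arith}.}
Let $x=\mu(\cP)\in\,]0,1[$. Fix a computable enumeration, without repetition, of the $0$-cores whose class lies in $\cP$.

\emph{Upper bound.} Let $\alpha<\infty$ be the sum of $\mu(\pi)^\sigma$ over these cores. With $\sigma n+O(\log n)$ bits, we can specify $n$ and a dyadic rational $\alpha'$ such that $\alpha'<\alpha\le\alpha'+2^{-\sigma n}$. Run the enumeration until the partial sum of the $\mu(\pi)^\sigma$ is seen to exceed $\alpha'$. The remaining cores satisfy
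\[
\sum\mu(\pi)\le\Bigl(\sum\mu(\pi)^\sigma\Bigr)^{1/\sigma}\le2^{-n}.
\]
This leaves $O(1)$ candidates for the first $n$ digits of $x$, so $\cK_n(x)\le\sigma n+O(\log n)$.

\emph{Lower bound.} We use Kleene's definability theorem~\cite{Ba84,HS08}: from a program for a partial recursive function $\varphi$, one can compute a closed term which, applied to the numeral $k$, is convertible to the numeral $\varphi(k)$ if this is defined, and has no normal form otherwise.

For a binary word $d$, iterating two fixed closed terms for $k\mapsto2k$ and $k\mapsto2k+1$ gives a closed term $\bar d$ of weight $O(|d|+1)$, convertible to the numeral with digits $1d$. Choose closed terms $A\in\cP$ and $B\notin\cP$. From a program for a partial function $\varphi$ from words to $\{0,1\}$, we can then compute a closed term $D$ such that $M_d=(D\,\bar d)$ is convertible to $A$ if $\varphi(d)=0$, and to $B$ if $\varphi(d)=1$. By the recursion theorem, the program may refer to $M_d$. We take the following one.
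\begin{quote}
Run the universal prefix-free machine on $d$, and read its output as the digits of a dyadic rational $x'\in[0,1[$. Enumerate the cores of $\cP$ until their total mass is seen to exceed $x'$. Return $1$ if the core $\pi_{M_d}$ has appeared, and $0$ otherwise.
\end{quote}
Let $d$ be a shortest description of the first $n$ digits of $x$. Then $x'<x\le x'+2^{-n}$, so $\varphi(d)$ is defined. If it were $1$, then $M_d$ would lie in $\cP$ and be convertible to $B$, which is impossible. Hence $\varphi(d)=0$: the term $M_d$ lies in $\cP$, and $\pi_{M_d}$ has not appeared. By~\eqref{eq:lower},
\[
2^{-C(|d|+1)}\le\mu(\pi_{M_d})\le x-x'\le2^{-n},
\]
so that $\cK_n(x)=|d|\ge n/C-1$. A computable number has $\cK_n=O(\log n)$, and algebraic numbers are computable.

\emph{Turing degree.} The number $p$ can be approximated from below, so the halting problem computes it. Conversely, given $p$ and a closed term $M$, enumerate the normalising cores until their mass exceeds $p-\theta\rho^{w(M)}$. By~\eqref{eq:lower}, $M$ is normalising if and only if $\pi_M$ has appeared. By Kleene's theorem, this decides the halting problem. \hfill$\square$

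\begin{corollary}
\label{cor:time}
For an effective size, $\sum_kf(k)p_k=\infty$ for every computable, nondecreasing and unbounded $f:\mathbb N\to\mathbb N$. In particular the limit law of the running time, conditioned on termination, has infinite mean.
\end{corollary}

\begin{proof}
The cores with $\tau\le k$ form a decidable set, and $\mu$ is a computable probability measure. Hence $p_0+\dots+p_k$ is computable, uniformly in $k$. If the series converged, this sum would be within $C/f(k)$ of $p$, and $p$ would be computable.
\end{proof}

\begin{theorem}
\label{thm:SK}
Theorems~\ref{thm:law} and~\ref{thm:arith} and Corollary~\ref{cor:time} hold for a uniform $\sS\sK$-combinator with $n$ leaves, with weak reduction in place of $\beta$-reduction.
\end{theorem}

\begin{proof}
Let $w$ count the leaves. There is a single series $y=2z+y^2=\frac12(1-\sqrt{1-8z})$, with $\rho=\frac18$ and $Y=\frac12$. Proposition~\ref{prop:branch}, with $h=1$, follows from singularity analysis~\cite[Ch.~VI]{FS09}. Take $\sE=\sK\sK$, so that $(\sE\,M)$ is a redex which reduces to $\sK$, and $\theta=\frac1{64}$. There are no abstraction steps, and the factors of a step add up to $2Y-\theta=1-\theta$. For $\pi_M$ take the core of $\sE\,\sK\,M\,\sK$, a term which reduces to $M$; this core has mass at least $\theta\rho^{w(M)+1}$. The masses $\mu(\pi)$ are explicit rationals, the proof of Lemma~\ref{lem:sigma} applies with $q_\infty=2z$ and the abstraction terms deleted, and Kleene's theorem holds for weak reduction~\cite[Ch.~4]{HS08}. The rest is unchanged.
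\end{proof}

\section{Below the threshold}
\label{sec:below}

\subsection{Results and discussion}

In this section $a=1$. Let $N(z)=\sum_nN_nz^n$ count the closed terms with no normal form.

\begin{theorem}[Compression]
\label{thm:compress}
There is a constant $C$, depending only on $b+v(0)$, such that $\sum_{j\le n}N_j\le C\sum_{j<n}c_j$ for all $n$.
\end{theorem}

\begin{theorem}[Almost sure termination]
\label{thm:below}
If $\liminf v(i)/\log i=0$, then $\PP(T_n\text{ is normalising})\to1$. Moreover every $\beta$-class has density $0$, and there is a semantic property $\cP$ with $\liminf\PP(T_n\in\cP)=0$ and $\limsup\PP(T_n\in\cP)=1$.
\end{theorem}

\begin{proposition}
\label{prop:SN}
If $v$ is unbounded, then $\PP(T_n\text{ is strongly normalising})\to0$.
\end{proposition}

For a cost such as $v(i)\sim\log\log i$, a random term therefore has both a normal form and an infinite reduction. In particular Theorem~\ref{thm:below} cannot be proved through strong normalisation, which is the route of~\cite{DGKRTZ}.

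\subsection{Normalisation and counting tools}

A term is \emph{affine} if each of its abstractions binds at most one occurrence; its free variables may be repeated. The first lemma is a relative of the result of~\cite{DGKRTZ} that a term whose binding abstractions lie on one branch is strongly normalising.

\begin{lemma}
\label{lem:WN}
A term built from an affine term by the operations $X\mapsto\lambda x.X$, $X\mapsto(X\,S)$ and $X\mapsto(S\,X)$, with $S$ affine, is normalising.
\end{lemma}

\begin{proof}
We use named variables. Affine terms are stable under subterms, application, substitution and reduction. A reduction step shrinks such a term and duplicates no variable.

Call $X$ \emph{good} if $(X\xi)\,Q_1\cdots Q_r$ is normalising for every substitution $\xi$ of affine terms and all affine $Q_1,\dots,Q_r$, $r\ge0$. Affine terms are good. Let $X$ be good and $S$ affine. Then $(X\,S)$ is clearly good. So is $\lambda x.X$: if $r\ge1$, contract the head redex and add $x:=Q_1$ to $\xi$.

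For $(S\,X)$, take a fresh variable $f$. The affine term $(S\xi)\,f\,Q_1\cdots Q_r$ has an affine normal form $U$, in which $f$ occurs at most once, and it suffices to normalise $U[f:=X\xi]$. If $f$ occurs, let $f\,Q'_1\cdots Q'_t$ be the maximal subterm of $U$ of this form. Since $X$ is good, $(X\xi)\,Q'_1\cdots Q'_t$ has a normal form. Putting it in place creates no redex, because this subterm is not applied to anything.
\end{proof}

The \emph{degree} of a term is its number of abstractions plus its number of indices. Let $y_m^{>k}$ be the series of $m$-closed terms of degree greater than $k$.

\begin{lemma}
\label{lem:fork}
For $k\ge1$ there is $C_k$ such that, for all $m$ and with $Q=q_{m+k}+z$,
\[
(y_m^{>k})^2\preceq C_k\,Q^k(1+Q)^k\,y_m .
\]
\end{lemma}

\begin{proof}
Let $U=q_m+zy_{m+1}$. Then $y_m=\sum_{r\ge0}\mathrm{Cat}_rU^{r+1}$, and $\mathrm{Cat}_{r+1}\le4\,\mathrm{Cat}_r$ gives $y_m\preceq U+4Uy_m$. Since $y_my_{m+1}\preceq y_{m+1}$ by~\eqref{eq:order},
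\[
y_m\preceq q_m+4q_my_m+5zy_{m+1}.
\]
These inequalities remain true with an extra variable marking the degree. Hence $y_m^{>k}\preceq4q_my_m^{>k-1}+5zy_{m+1}^{>k-1}$ and, by induction,
\[
y_m^{>k}\preceq9^k\sum_{j=0}^kq_{m+k}^{k-j}\,z^jy_{m+j}.
\]
In the square of this sum, consider two indices $j\le j'$. By~\eqref{eq:order}, $z^{j'}y_{m+j}y_{m+j'}\preceq y_m$. The remaining factor is $q_{m+k}^{2k-j-j'}z^j\preceq Q^{2k-j'}$, with $k\le2k-j'\le2k$.
\end{proof}

\paragraph{Stems.}
Fix $s=w(\sE)=2+b+v(0)$ and $k=2(s+1)$. A term is \emph{small} if its degree is at most $k$, and \emph{large} otherwise. The \emph{erasers} are $\sE$ and the terms $\lambda j$ with $j\ge1$; they are small, and they discard their argument.

A \emph{stem} is a prefix with one hole, reached from the root by steps $\lambda\square$, $(\square\,S)$ or $(S\,\square)$ with $S$ small. A step $(S\,\square)$ is \emph{erasing} if $S$ is an eraser. A stem is \emph{plain} if all its side terms $S$ are affine and none of its steps is erasing. Let $G_m(z)$ count the plain stems whose hole is at level $m$, and put
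\[
x_j=z^{b+v(j)},\qquad R_m=\sum_{1\le j\le t\le m}z\,x_j .
\]

\begin{lemma}
\label{lem:code}
For every $r\ge0$, $\ z^s\sum_mG_mR_m^r\,y_m\preceq(4k+1)\,r!\,y_0$.
\end{lemma}

\begin{proof}
The left side counts the tuples formed by a plain stem $\pi$ with hole at level $m$, pairs $(j_i,t_i)_{i\le r}$ with $1\le j_i\le t_i\le m$, and an $m$-closed term $M$. Form $\pi[\sE\,M]$. Then, for each $i$ in turn, graft $\lambda j_i$ above the child of the $t_i$-th abstraction on the path to $M$. Since $j_i\le t_i$, the result is closed, and it has the required weight. It equals $\pi'[M]$, where the stem $\pi'$ has exactly $r+1$ erasing steps and ends with one. From the result and the position of $M$, we recover $\pi$, $M$ and the pairs up to order.

It remains to bound the number of possible positions in a given term. The large subterms which can be reached by a stem lie on a single path, and at most one of them immediately follows the $(r+1)$-th erasing step. A stem can enter a small subterm only if its sibling, if any, is small too. This happens only at the end of that path, or when the whole term is small. A small term has fewer than $2k$ nodes, so this gives at most $4k$ further positions.
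\end{proof}

\begin{lemma}
\label{lem:zero}
If $\rho=0$, then $\sum_{j<n}c_j=o(c_n)$.
\end{lemma}

\begin{proof}
Let $\ell(T)$ be the number of abstractions. We first show that $\ell(T_n)/\nu(T_n)\to0$ in probability. Split the abstractions of a closed term $T$ of weight $n$ according to the parity of their level. Delete the larger class, replace each index $i$ by $\lfloor i/2\rfloor$, and add one abstraction at the root. A leaf at level $l$ is now at level at least $\lfloor l/2\rfloor+1$, so the result is closed. Its weight is at most $n-\ell(T)/2+1$. Together with the unlabelled tree of $T$ and the parities of the indices, it determines $T$.

Fix $\delta>0$. For large $\nu$, the number of terms $T$ with $\nu$ nodes and $\ell(T)\ge\delta\nu$ is therefore at most
\[
6^\nu\sum_{j\ge\delta\nu/2-1}c_{n-j}\le6^\nu c_n\sum_{j\ge\delta\nu/2-1}\frac1{c_j}\le2^{-\nu}c_n,
\]
because $c_j^{1/j}\to\infty$. The least possible $\nu$ tends to infinity with $n$, so the sum over $\nu$ is $o(c_n)$.

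Inserting an abstraction above a node, without modifying any index, injects the pairs (closed term of weight $n$, node) into the pairs (closed term of weight $n+1$, abstraction). Hence
\[
\frac{c_{n+1}}{c_n}\ge\mathbb E\Bigl[\frac{\nu(T_n)}{\ell(T_n)+1}\Bigr]\longrightarrow\infty,
\]
which implies the claim.
\end{proof}

\subsection{Proofs of the results below the threshold}

For series with nonnegative coefficients, write $F\sqsubseteq G$ if $F/(1-z)\preceq G/(1-z)$, that is, if the partial sums of the coefficients compare. This order is compatible with sums and products, and $z^i\sqsubseteq z^j$ when $i\ge j$. Write $F\lesssim G$ if $F\sqsubseteq CG$, with $C$ depending only on $b+v(0)$.

\paragraph{Proof of Theorem~\ref{thm:compress}.}
We must show $N\lesssim zy_0$. Write a closed term with no normal form as $\pi[M]$, with $\pi$ a plain stem of maximal length. By Lemma~\ref{lem:WN}, $M$ is not an index. Nor is it an eraser applied to an argument, since it would then reduce to $\sI$ or to an index, and Lemma~\ref{lem:WN} would apply again. By maximality, $M$ is thus an application, and neither of its two subterms is both small and affine. So either both are large, or one is small and not affine.

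Let $m$ be the level of $M$, and $Q=q_{m+k}+z$. A small term which is not affine contains an abstraction and two indices smaller than $k$, and it has boundedly many possible shapes. Since $b+v(0)\ge2$, the series of such $m$-closed terms is
\[
\lesssim z\,q_k^2\,(1+Q)^k\lesssim z\,x_0^2\,(1+Q)^k\sqsubseteq z^{s+1}(1+Q)^k .
\]
Lemma~\ref{lem:fork} covers the case of two large subterms, and we obtain
\begin{equation}\label{eq:N}
N\lesssim\sum_mG_m\,(z^{s+1}+Q^k)\,(1+Q)^k\,y_m .
\end{equation}

Let $A_m=1+q_m+R_m$. Since $x_t\sqsubseteq z^2$ for all $t$,
\[
q_m^2\preceq2x_0q_m+2\sum_{1\le j\le t<m}x_jx_t\sqsubseteq2z\,(q_m+R_m).
\]
This is the compression: the indices $j\le t$ are traded for an eraser $\lambda j$ placed at level $t$, which saves at least one unit of weight. As $Q\lesssim q_m+z$, we get $Q^2\lesssim zA_m$ and $1+Q\lesssim A_m$. Since $k=2(s+1)$, \eqref{eq:N} becomes
\[
N\lesssim z^{s+1}\sum_mG_mA_m^{2k}\,y_m\lesssim z\sum_{r\le2k}z^s\sum_mG_mR_m^r\,y_m\lesssim z\,y_0 .
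\]
The second step uses $q_my_m\preceq y_m$, and the third is Lemma~\ref{lem:code}. \hfill$\square$

\paragraph{Proof of Theorem~\ref{thm:below}.}
By Proposition~\ref{prop:threshold}, $\rho=0$. Theorem~\ref{thm:compress} and Lemma~\ref{lem:zero} then give $N_n=o(c_n)$.

Fix $m$. The closed terms which begin with exactly $m$ abstractions have series $z^m(q_m+y_m^2)$, where $q_m$ is a polynomial. By Lemma~\ref{lem:fork} with $k=1$, and since $q_{m+1}\sqsubseteq(m+1)z$,
\[
z^my_m^2\preceq z^m\bigl(2q_my_m+(y_m^{>1})^2\bigr)\sqsubseteq C(m)\,z^{m+1}y_m\preceq C(m)\,zy_0 .
\]
By Lemma~\ref{lem:zero}, these terms have density $0$. Reduction preserves leading abstractions, so the number $L_n$ of leading abstractions in the normal form of $T_n$ tends to infinity in probability. Together with $N_n=o(c_n)$, this shows that every class has density $0$.

We can also choose, inductively, $n_1<n_2<\cdots$ and disjoint finite sets $J_i\subset\mathbb N$ with $\PP(L_{n_i}\in J_i)\to1$. Take for $\cP$ the property of having a normal form whose number of leading abstractions lies in $J_2\cup J_4\cup\cdots$. \hfill$\square$

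\paragraph{Proof of Proposition~\ref{prop:SN}.}
Let $P=(\lambda(0\,0))(\lambda(0\,0))$, which reduces to itself. It suffices to show that $\PP(X_P(T_n)=0)\to0$. If $\rho>0$, this follows from Lemma~\ref{lem:freq}.

Let $\rho=0$, and call an index $i$ \emph{expensive} if $v(i)>v(0)+4w(P)$. Only finitely many indices are not expensive, so at most $C^n=o(c_n)$ closed terms of weight $n$ have no expensive index. Consider a closed term of weight $n$ with an expensive index, no $P$-node and at least $n^{2/3}$ nodes. Replace its first expensive index by $0$, which creates at most one $P$-node. Then graft four copies of $P$, in one of at least $n^{8/3}/24$ ways. The result has weight less than $n$ and at most five $P$-nodes. It arises at most $5n^2$ times, according to the choice of the four grafts and of the position and value of the index. The number of terms considered is thus at most $120\,n^{-2/3}\sum_{j<n}c_j=o(c_n)$. \hfill$\square$

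\section{Conclusion}
\label{sec:conclusion}

The contrasting answers known for different sizes fit into one picture. When an index costs at least a constant times its number of digits, a large random term is equivalent to a random term of bounded size. All semantic properties then have densities, and for the usual sizes the density of termination encodes the halting problem. When indices are cheaper, the number of terms grows faster than any exponential, and non-termination is rare because it wastes at least one unit of size.

Some cases are not covered. Section~\ref{sec:below} assumes that abstractions have size $1$ and that variables have positive size, so it complements the theorem of~\cite{DGKRTZ} without containing it. Theorem~\ref{thm:arith} assumes that the size is effective, and we do not know whether $\cK_n(p)/n$ converges. We give no rate of convergence in Theorem~\ref{thm:law}. Finally, Proposition~\ref{prop:branch} describes a term only near its root; the depth of a typical leaf, which~\cite{B26} determines for linear terms, remains to be found when indices are written in binary.

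\end{document}
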